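\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\iO}{\mathsf{iO}}
\newcommand{\pp}{\mathit{pp}}
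\newcommand{\ck}{\mathit{ck}}
\newcommand{\xk}{\mathit{xk}}
\newcommand{\crs}{\mathit{crs}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\tp}{^{\top}}

\title{A Computational Separation between\\ Pure and Approximate Private Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the choice between {\em pure} and {\em approximate} differential privacy affects which concept classes can be PAC learned in {\em polynomial time}.
When concepts have polynomial-size descriptions, polynomially many examples suffice under either definition (Kasiviswanathan, Lee, Nissim, Raskhodnikova, Smith, FOCS 2008), so any difference must be computational.
The known superpolynomial hardness results for private learning (Bun, Zhandry, TCC 2016; Bun, Cohen, Desai, ALT 2024) apply to both definitions and do not tell them apart.

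We show that the two definitions give different notions of efficient learning, assuming subexponentially secure indistinguishability obfuscation and the subexponential SXDH assumption in bilinear groups.
We construct a class over $\zo^d$ that has a polynomial-time, distribution-free $(\eps,\delta)$-differentially private learner with $\delta=2^{-d^{\Omega(1)}}$, and that can be learned in time polynomial in $d$ and $1/\delta$ for every $\delta>0$.
On this class, no polynomial-time learner with pure differential privacy does noticeably better than random guessing, however it represents its hypothesis.
The lower bound extends to concentrated and R\'enyi differential privacy, and it locates the smallest efficiently achievable $\delta$ up to a polynomial factor in $d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

{\em Differential privacy} comes in two standard forms, which differ in how they treat rare outputs.

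\begin{definition}[\cite{DMNS06,DKMMN06}]\label{def:dp}
A randomized algorithm $\cM$ on $\cX^n$ is {\bf $(\eps,\delta)$-differentially private} if
\[
\Pr[\cM(S)\in T]\le e^\eps\cdot\Pr[\cM(S')\in T]+\delta
\]
for all sets of outputs $T$ and all $S,S'\in\cX^n$ that differ in one row.
The case $\delta=0$ is called {\bf pure}, and the case $\delta>0$ is called {\bf approximate}.
\end{definition}

A basic setting in which to compare them is {\em private PAC learning}, introduced by Kasiviswanathan, Lee, Nissim, Raskhodnikova and Smith \cite{KLNRS11}.
Here the comparison of sample complexities is well developed, and a positive $\delta$ can save a factor that grows with the bit length of the examples \cite{BNS16,FX15}.
From the viewpoint of polynomial time, though, these savings are small.
Every finite class $\cC$ has a purely private learner that uses $O(\log|\cC|)$ examples \cite{KLNRS11}, which is polynomially many whenever the concepts have polynomial-size descriptions.
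The drawback of that learner is its exponential running time.

The comparison of running times is much less developed.
On the positive side, the classes that are efficiently learnable by statistical queries, the class of parities \cite{KLNRS11} and the class of one-way sequences \cite{Bun20} all have efficient learners under both definitions.
On the negative side, Bun and Zhandry \cite{BZ16} and Bun, Cohen and Desai \cite{BCD24} constructed classes that are efficiently learnable without privacy and are hard under both definitions.
Georgiev and Hopkins \cite{GH22} showed that efficient purely private learners for parities cannot attain the best possible failure probability unless $\mathrm{NP}=\mathrm{RP}$ (see also \cite{NST26}), but that class remains efficiently learnable.

There is even a general reason to expect the two notions to coincide.
Suppose an algorithm outputs $\ell$ bits and $\delta$ is well below $2^{-\ell}$.
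Then occasionally replacing its output by a random string makes it purely private, at almost no cost in time or accuracy (see \cite[Lemma 3.2]{BV18}).
A learner is allowed to draw more examples, to run many times and to change the form of its hypothesis, so one might hope that it can always be brought into this regime.
This leaves the following problem:
\begin{quote}
\begin{center}
{\em If a concept class is learnable in polynomial time with approximate differential privacy, is it learnable in polynomial time with pure differential privacy?}
\end{center}
\end{quote}

We answer it negatively, under the cryptographic assumptions in Section \ref{ssec:crypto}.
We construct a class $\cC_\lambda$ of polynomial-size circuits over $\zo^d$, where $d=\poly(\lambda)$, that has the following learners.

\begin{theorem}[Approximate Privacy, informal statement of Thm. \ref{thm:learner}]\label{thm:intro upper}
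For all $\alpha,\beta,\eps\in(0,1]$ and $\delta>0$, the class $\cC_\lambda$ has an $(\eps,\delta)$-differentially private learner achieving:
\begin{itemize}
\item Error at most $\alpha$ with probability at least $1-\beta$, on every distribution.
\item Sample complexity $O((d+\log(1/\beta))/(\alpha\eps))$.
\item Running time $\poly(d,1/\alpha,1/\eps,\log(1/\beta))$ if $\delta\ge 12\cdot 2^{-\lambda}$, and $1/\delta$ times this for smaller $\delta$.
\end{itemize}
\end{theorem}

Since $\lambda=d^{\Omega(1)}$, polynomial time suffices for a $\delta$ far smaller than is usually asked for.
Our main result is that $\delta$ cannot be taken to zero.

\begin{theorem}[Hardness of Pure Privacy, informal statement of Thm. \ref{thm:lower}]\label{thm:intro lower}
Let $L$ be an $(\eps,\delta)$-differentially private polynomial-time learner that uses $n$ examples, where $\eps\le\lambda$.
For some concept in $\cC_\lambda$ and some distribution, the expected error of $L$ is at least
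\[
\frac12-n\cdot 2^\lambda\cdot\delta-\negl(\lambda).
\]
In particular, $\cC_\lambda$ has no polynomial-time purely private learner.
\end{theorem}

The learner in Theorem \ref{thm:intro lower} may be non-uniform and may output an arbitrary circuit.
Together, the two theorems place the threshold for efficient learning at $\delta=2^{-\lambda}$, up to a polynomial factor.
Because $\eps$ may be large, we also rule out efficient learners with concentrated or R\'enyi differential privacy (Corollary \ref{cor:renyi}).

Like the classes of \cite{BZ16,BCD24}, ours is built for the purpose of the separation.
Note also that below the threshold, the running time in Theorem \ref{thm:intro upper} grows with $1/\delta$ and not with $\log(1/\delta)$.
We do not know whether there is a class that is learnable in time $\poly(d,\log(1/\delta))$ for {\em every} $\delta>0$ and still has no efficient purely private learner.
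Obtaining our separation without obfuscation is also open.

We now describe the construction.
Each example consists of an {\em identity}, a signature on that identity, and an obfuscated circuit that we call a {\em lock}.
The lock reveals the label of the example to anyone who presents a {\em token}, which is a proof that its author knows signatures on two different identities.
(Asking for two prevents an example from opening its own lock.)
A learner can form a token from two of its training examples, and this one token labels every example correctly.

The privacy of this learner depends on what a token reveals.
The author of a token picks a random {\em tag} from a set of size $2^\lambda$.
Whatever the public parameters are, all but two tags give proofs whose distribution is exactly independent of the signatures used.
So the learner is private with $\delta=O(2^{-\lambda})$.
On the other hand, the parameters can be set up undetectably so that one chosen tag gives proofs from which the two identities can be extracted.
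An efficient learner cannot steer clear of this tag, and pure differential privacy does not allow it to expose an identity even with probability $2^{-\lambda}$.

The main difficulty is that a learner need not output a token, or anything from which we know how to read one.
We therefore use only the predictions of its hypothesis.
We modify the lock of a test example so that it rejects more and more tokens, one tag at a time and, within a tag, one extracted identity at a time.
In the end the lock rejects everything and the example looks negative.
A single step affects only the tokens made with one identity.
By pure privacy, the effect of that step on the hypothesis is at most a constant times its effect when that identity is removed from the sample, and the latter is so small that we can sum over all the steps.

Several of the ingredients come from earlier work.
The closest is that of Bun, Chen and Vadhan \cite{BCV16}, who use witness indistinguishable proofs about signatures to separate computational from statistical differential privacy, for a task in which the algorithm is required to output such a proof.
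Proofs that are hiding except with a small probability over the prover's own coins were developed for statistical ZAP arguments \cite{KKS18,BFJKS20,GJJM20,LVW20}.
Our version is the Groth--Sahai proof system \cite{GS12} with a family of correlated keys in the style of \cite{GOS12}.
The locks are a form of witness encryption \cite{GGSW13}, and closing them gradually follows positional witness encryption \cite{GLW14} and the tracing arguments of \cite{DNRRV09,BZ16}.
We bound the effect of a step by a second moment, which involves only two independent challenges, as Kowalczyk, Malkin, Ullman and Wichs \cite{KMUW18} did for query release.
The signatures are those of Sahai and Waters \cite{SW14}, and our learner calls the histogram algorithm of Balcer and Vadhan \cite{BV18}.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\ldots,n\}$ and let $\im(G)$ denote the image of a function $G$.
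A function is $\negl(\lambda)$ if it is $\lambda^{-\omega(1)}$.

\subsection{Differential Privacy}

We use two standard facts without further comment: differential privacy is preserved by post-processing, and an adaptive composition of two $(\eps/2,0)$-differentially private algorithms is $(\eps,0)$-differentially private \cite{DMNS06}.
We also need the following form of group privacy.

\begin{lemma}[group privacy]\label{lem:group}
Let $\cM$ be $(\eps,\delta)$-differentially private, let $S$ and $S'$ differ in at most $j$ rows, and let $\varphi$ take values in $[0,1]$. Then
\[
\E[\varphi(\cM(S))]\le e^{\eps j}\cdot\E[\varphi(\cM(S'))]+j\,e^{\eps(j-1)}\cdot\delta .
\]
\end{lemma}

\begin{proof}
Apply Definition \ref{def:dp} $j$ times to the event $\{\varphi>t\}$, and integrate over $t\in[0,1]$.
\end{proof}

Our learner computes histograms over exponentially large universes, for which we use the following algorithm.

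\begin{theorem}[{\cite[Theorems 5.3 and 6.11]{BV18}}]\label{thm:hist}
Let $\cX$ be finite and let $\eps,\eta$ be reciprocals of positive integers.
There is an $(\eps,0)$-differentially private algorithm ${\tt Hist}_{\eps,\eta}$ on $\cX^n$ that outputs a count $\tm_v$ for every $v\in\cX$, by listing the nonzero ones, and has the following properties:
\begin{enumerate}[label=\roman*.]
\item With probability at least $1-\eta$, every $\tm_v$ is within $2\lceil\frac{9}{2\eps}\ln(2|\cX|/\eta)\rceil$ of the number $m_v$ of rows equal to $v$.
\item It always runs in time $\poly(n,\log|\cX|,1/\eps,\log(1/\eta))$.
\end{enumerate}
\end{theorem}

\subsection{Learning}

The {\bf error} of a hypothesis $h:\zo^d\to\zo$ for a concept $c$ and a distribution $\cD$ over $\zo^d$ is $\err_{c,\cD}(h)=\Pr_{X\sim\cD}[h(X)\ne c(X)]$.

\begin{definition}[\cite{Val84,KLNRS11}]
An algorithm $L$ that maps samples in $(\zo^d\times\zo)^n$ to Boolean circuits is an {\bf $(\alpha,\beta)$-learner} for a class $\cC$ if the following holds for every $c\in\cC$ and every distribution $\cD$.
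When the sample consists of $n$ independent rows $(X,c(X))$ with $X\sim\cD$, the output has error at most $\alpha$ with probability at least $1-\beta$.
\end{definition}

As usual \cite{KLNRS11,Bun20}, a private learner must satisfy Definition \ref{def:dp} on all samples, including those that are not labeled by any concept.
Our learner meets this requirement and our lower bound uses it.

\subsection{Model of Computation}

All running times are worst-case bounds.
Algorithms, including adversaries, may draw uniformly random integers from a given range.
This lets us sample from $\Z_p$ exactly.
It makes no difference to the assumptions below, since such draws can be simulated with fair coins up to an exponentially small error.

\subsection{Cryptographic Assumptions}\label{ssec:crypto}

A primitive with security parameter $\kappa$ is {\bf subexponentially secure} if, for some constant $\gamma\in(0,1]$, every family of $\poly(\kappa)$-size circuits has advantage at most $2^{-\kappa^\gamma}$ against it for all large $\kappa$.

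An {\bf indistinguishability obfuscator} $\iO$ is a polynomial-time randomized algorithm that always maps a circuit to an equivalent circuit, such that $\iO(W)$ and $\iO(W')$ are indistinguishable whenever $W$ and $W'$ are equivalent and have the same polynomial size.

A {\bf bilinear group} consists of groups $\G_1,\G_2,\G_T$ of prime order $p$, generators $g_1,g_2$ of the first two, and a nondegenerate bilinear map $\G_1\times\G_2\to\G_T$.
The group operations, the bilinear map and membership tests are efficient, and elements have unique encodings.
We write $\langle a\rangle_i$ for $g_i^a$, and apply this notation entrywise to matrices.
The {\bf SXDH assumption} states that for $i=1,2$ and uniform $a,r,k\in\Z_p$, the triples $\langle(a,r,ar)\rangle_i$ and $\langle(a,r,k)\rangle_i$ are indistinguishable.

\begin{assumption}\label{ass:main}
The following exist and are subexponentially secure:
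\begin{enumerate}[label=\roman*.]
\item An indistinguishability obfuscator for all circuits.
\item A generator of bilinear groups of order $p>2^\kappa$ that satisfy SXDH. As in \cite{GOS12}, we require a polynomial-time test that accepts the generator's outputs and accepts only descriptions of bilinear groups of order greater than $2^\kappa$.
\end{enumerate}
\end{assumption}

Obfuscation can be based on subexponential versions of well-studied assumptions \cite{JLS21}.
Part {\it ii} of Assumption \ref{ass:main} implies the remaining tools that we use:
\begin{itemize}
\item A pseudorandom generator $G:\zo^\lambda\to\zo^{3\lambda}$, against which $\poly(\lambda)$-size circuits have advantage $\negl(\lambda)$.
\item A subexponentially secure pseudorandom generator $G':\zo^\kappa\to\zo^{2\kappa}$.
\item A subexponentially secure {\bf puncturable pseudorandom function} $F_K$ with $\kappa$-bit outputs \cite{GGM86,SW14}. For each input $u$, one can derive from $K$ a key $K\{u\}$ that evaluates $F_K$ everywhere except at $u$, and $F_K(u)$ is pseudorandom given $K\{u\}$.
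\item A {\bf non-interactive zero-knowledge (NIZK) proof system} for NP \cite{GOS12,GS12}. It is perfectly complete and perfectly sound under every honestly generated reference string $\crs$. A simulator can generate $\crs$ with a trapdoor and then prove statements without witnesses. On polynomially many true statements, polynomial-size circuits distinguish the simulation from honest proofs with negligible advantage.
\end{itemize}

Fix a $\gamma$ that works for all the subexponentially secure primitives.
Throughout the paper we set
\[
N=2^\lambda,\qquad M=2^{4\lambda},\qquad \mu=2^{-12\lambda},\qquad \kappa=\lceil(12\lambda)^{1/\gamma}\rceil .
\]
Thus $\kappa=\poly(\lambda)$, we have $2^{-\kappa}\le\mu$, and $\poly(\lambda)$-size circuits have advantage at most $\mu$ against each of these primitives.
We write $Y\approx Y'$ if all such circuits distinguish $Y$ from $Y'$ with advantage $O(\mu)$ for large $\lambda$.
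We will apply such bounds to exponentially many hybrids, using reductions whose sizes are bounded by a single polynomial.
The bounds hold for all the hybrids at once, since a non-uniform adversary can be given the index of the worst one.

\section{Tagged Proofs}\label{sec:proofs}

In this section we construct the proofs that will serve as tokens.
The statement being proved is that a circuit $R$ is satisfiable, and each proof is made with respect to a key $\ck$ and a {\bf tag} $\tau\in[N]$.
The key will come from the learner's sample, so the hiding property has to hold for keys that are chosen adversarially.

\begin{theorem}\label{thm:tagged}
There are polynomial-time algorithms ${\tt Key}$, ${\tt Prove}$, ${\tt Verify}$ and ${\tt Extract}$, and a polynomial-time test for a key being {\bf well formed}, such that for $t\in\{0,\ldots,N\}$, the algorithm ${\tt Key}(t)$ outputs a well-formed key $\ck$ and an extraction key $\xk$.
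They have the following properties:
\begin{enumerate}[label=\roman*.]
\item If $\ck$ is well formed and $R(w)=1$, then for every tag $\tau$, ${\tt Verify}(\ck,\tau,R,\cdot)$ accepts every output of ${\tt Prove}(\ck,\tau,R,w)$.
\item For every well-formed $\ck$ and all but at most two tags $\tau$, the distribution of ${\tt Prove}(\ck,\tau,R,w)$ is the same for all $w$ with $R(w)=1$.
\item If $t\in[N]$, $(\ck,\xk)$ is an output of ${\tt Key}(t)$ and ${\tt Verify}(\ck,t,R,\pi)$ accepts, then ${\tt Extract}(\xk,R,\pi)$ outputs a $w$ with $R(w)=1$.
\item The keys $\ck$ output by ${\tt Key}(t)$ and ${\tt Key}(0)$ satisfy $\ck\approx\ck'$ for every $t$.
\end{enumerate}
\end{theorem}

A well-formed key is a valid description of a bilinear group together with any elements $\langle(a,r,k)\rangle_1$ and $\langle(a',r',k')\rangle_2$.
The algorithm ${\tt Key}(t)$ generates a group, draws $a,r,a',r'$ uniformly, and sets $k=ar+t$, $k'=a'r'+t$ and $\xk=a$.
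A tag $\tau$ determines the matrices
\[
U=\begin{pmatrix}1&r\\ a&k-\tau\end{pmatrix},\qquad
U'=\begin{pmatrix}1&r'\\ a'&k'-\tau\end{pmatrix},
\]
and anyone can compute $\langle U\rangle_1$ and $\langle U'\rangle_2$ from $\ck$ and $\tau$.

Write $R$ with NAND gates and number its wires from $1$.
Introduce variables $w_j,w'_j\in\Z_p$ for each wire $j$, and constants $w_0=w'_0=1$.
Consider the constraints
\begin{align*}
w_jw'_0-w_0w'_j=0\quad\text{and}\quad w_jw'_j-w_jw'_0&=0&&\text{for every wire $j$,}\\
w_iw'_j+w_lw'_0-w_0w'_0&=0&&\text{for every gate $l=\mathrm{NAND}(i,j)$,}\\
w_ow'_0-w_0w'_0&=0&&\text{for the output wire $o$.}
\end{align*}
They hold exactly when $w_j=w'_j\in\zo$ are the wire values of an accepting computation.
Each has the form $\sum_{i,j}\Gamma_{ij}w_iw'_j=0$.
The following is the Groth--Sahai proof \cite{GS12} for these constraints, where $\be=(0,1)\tp$.

\begin{figure}[H]
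\rule{\textwidth}{.5pt}
\begin{algorithm}\label{alg:prove}
${\tt Prove}(\ck,\tau,R,w)$ for a well-formed $\ck$, $\tau\in[N]$ and $w$ with $R(w)=1$
\begin{enumerate}[leftmargin=.3in]
\item Compute the wire values $w_j$. Let $\rho_0=\rho'_0=0$, and draw $\rho_j,\rho'_j\in\Z_p^2$ uniformly for $j\ge1$.
\item For $j\ge0$, let $\bq_j=w_j\be+U\rho_j$ and $\bq'_j=w_j\be+U'\rho'_j$.
\item For each constraint $\Gamma$, draw a fresh uniform $T\in\Z_p^{2\times2}$ and let
\[
\Pi_\Gamma=\sum_{i,j}\Gamma_{ij}\,\rho_i(\bq'_j)\tp+T(U')\tp,\qquad
\Theta_\Gamma=\sum_{i,j}\Gamma_{ij}\,w_i\,\be(\rho'_j)\tp-UT .
\]
\item Output $\langle\bq_j\rangle_1$ and $\langle\bq'_j\rangle_2$ for all $j\ge1$, and $\langle\Theta_\Gamma\rangle_1$ and $\langle\Pi_\Gamma\rangle_2$ for all $\Gamma$.
\end{enumerate}
\end{algorithm}
\vspace{-.1in}
\rule{\textwidth}{.5pt}
\end{figure}

Every output is a known affine combination of entries of $U$, or of entries of $U'$, so it can be computed in the appropriate group.
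${\tt Verify}$ checks group membership, sets $\bq_0=\bq'_0=\be$, and uses the bilinear map to check that for every constraint
\begin{equation}\label{eq:verify}
\sum_{i,j}\Gamma_{ij}\,\bq_i(\bq'_j)\tp=U\,\Pi_\Gamma+\Theta_\Gamma(U')\tp .
\end{equation}

\begin{proof}[Proof of {\it i}]
Substituting first for $\bq_i$ and then for $\bq'_j$, the left side of \eqref{eq:verify} equals
\[
U\sum_{i,j}\Gamma_{ij}\rho_i(\bq'_j)\tp+\Big(\sum_{i,j}\Gamma_{ij}w_iw_j\Big)\be\be\tp+\Big(\sum_{i,j}\Gamma_{ij}w_i\be(\rho'_j)\tp\Big)(U')\tp .
\]
The middle term vanishes because the constraint holds. What remains is the right side of \eqref{eq:verify}, in which the two terms containing $T$ cancel.
\end{proof}

\begin{proof}[Proof of {\it ii}]
We have $\det U=k-ar-\tau$ and $\det U'=k'-a'r'-\tau$.
Since $N<p$, both matrices are invertible for all but at most two tags.
In that case the vectors $\bq_j,\bq'_j$ for $j\ge1$ and the matrices $\Theta_\Gamma$ are uniform and independent, whatever $w$ is.
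They determine each $\Pi_\Gamma$ through \eqref{eq:verify}.
\end{proof}

\begin{proof}[Proof of {\it iii}]
Let $\xi=(-a,1)\tp$ and $\xi'=(-a',1)\tp$.
For $\tau=t$ we have $\xi\tp U=(\xi')\tp U'=0$ and $\xi\tp\be=(\xi')\tp\be=1$.
Multiplying \eqref{eq:verify} by $\xi\tp$ on the left and by $\xi'$ on the right shows that the values $w_j=\xi\tp\bq_j$ and $w'_j=(\xi')\tp\bq'_j$ satisfy all the constraints.
So each $w_j$ is a bit, and ${\tt Extract}$ recovers it by computing $\langle\xi\tp\bq_j\rangle_1$ and comparing with $\langle0\rangle_1$.
\end{proof}

\begin{proof}[Proof of {\it iv}]
By SXDH we can replace $k$, and then $k'$, by uniform values. The resulting key does not depend on $t$.
\end{proof}

\section{The Concept Class}\label{sec:class}

\subsection{Identities and Signatures}

An {\bf identity} is a string in $\zo^{4\lambda}$, which we also view as an element of $[M]$.
Identities carry a bit by means of Naor's commitment \cite{Naor91}.
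Given $z\in\zo^{3\lambda}$, we say that $x$ {\bf commits to} $b\in\zo$ if
\begin{equation}\label{eq:commit}
x=(\nu,\ G(s)\oplus b\cdot z)\qquad\text{for some }\nu,s\in\zo^\lambda .
\end{equation}
We call $z$ {\bf binding} if it is not of the form $G(s)\oplus G(s')$.
In that case no identity commits to both bits.
A uniform $z$ is binding with probability at least $1-2^{-\lambda}$.

The signature on an identity $x$ is $F_K(x)$, and signatures are checked by a public circuit $V$.
We need to be able to make the signatures on any one identity disappear.
The following lemma is the argument of Sahai and Waters \cite{SW14}, and we include its proof in Appendix \ref{sec:sig}.

\begin{lemma}\label{lem:sig}
There are polynomial-time algorithms ${\tt Sig}$ and ${\tt Sig}_u$, for $u\in[M]$, that output a circuit $V$ and a key $K$ with the following properties:
\begin{enumerate}[label=\roman*.]
\item Under ${\tt Sig}$, we have $V(x,F_K(x))=1$ for every identity $x$.
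\item Under ${\tt Sig}_u$, we have $V(u,\sigma)=0$ for every $\sigma$.
\item The pairs $(V,K\{u\})$ under ${\tt Sig}$ and $(V',K'\{u\})$ under ${\tt Sig}_u$ satisfy $(V,K\{u\})\approx(V',K'\{u\})$.
\end{enumerate}
\end{lemma}

\subsection{Tokens and Locks}

The {\bf public parameters} are a tuple $\pp=(\ck,V,y,z,\crs)$, where $y,z\in\zo^{3\lambda}$.
They determine the circuit $R_{V,y}$ that accepts $w=(x',\sigma',x'',\sigma'',s)$ if
\[
\big(x'\ne x''\ \text{ and }\ V(x',\sigma')=V(x'',\sigma'')=1\big)\qquad\text{or}\qquad G(s)=y .
\]
The second alternative offers a way to find a witness without any examples, in time $2^\lambda\cdot\poly(\lambda)$.
We use it to evaluate concepts and to learn when $\delta$ is very small.

\begin{definition}
A {\bf token} for $\pp$ is a pair $(\theta,\pi)$ such that $\theta\in[N]$ and ${\tt Verify}(\ck,\theta,R_{V,y},\pi)$ accepts.
For $\tau\in\{0,\ldots,N\}$, the {\bf lock} $B_\tau$ is the circuit that accepts exactly the tokens $(\theta,\pi)$ with $\theta>\tau$.
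\end{definition}

Thus $B_0$ accepts every token and $B_N$ accepts nothing.
These circuits depend only on $\ck$, $V$ and $y$.
We pad all of them, and the locks of Section \ref{ssec:tag}, to a common polynomial size.

\subsection{Examples and Concepts}

An {\bf example} is a tuple $X=(\pp,x,\sigma,C,\phi)$, where $C$ is a circuit and $\phi$ is a NIZK proof.
Each field has a fixed length, and we let $d=\poly(\lambda)$ be the total.
Every string in $\zo^d$ is parsed in this way, with an invalid description of a circuit read as the circuit that always outputs $0$.

\begin{definition}\label{def:valid}
An example is {\bf valid for $\pp$} if its first field is $\pp$, we have $V(x,\sigma)=1$, and $\phi$ is accepted under $\crs$ as a proof of the following NP statement about $(\ck,V,y,z,x,C)$:
either $x$ commits to $1$ and $C$ is a possible output of $\iO(B_0)$, or $x$ commits to $0$ and $C$ is a possible output of $\iO(B_N)$.
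\end{definition}

Validity can be tested in polynomial time.
We call $\pp$ {\bf proper} if $\ck$ is well formed, $y\in\im(G)$, $z$ is binding, and $\crs$ is a possible honestly generated reference string.

\begin{definition}
For proper $\pp$, the concept $c_\pp$ labels an example $1$ if it is valid for $\pp$ and its identity commits to $1$, and labels it $0$ otherwise.
The class $\cC_\lambda$ consists of all such concepts.
\end{definition}

For any $\pp$, we define the following two kinds of hypotheses on examples $X$ with identity $x$ and circuit $C$:
\begin{align*}
h_{\pp,\theta,\pi}(X)=1&\iff X\text{ is valid for }\pp\text{ and }C(\theta,\pi)=1,\\
g_{\pp,x_0}(X)=1&\iff X\text{ is valid for }\pp\text{ and }x=x_0 .
\end{align*}

\begin{lemma}\label{lem:token}
If $\pp$ is proper and $(\theta,\pi)$ is a token for $\pp$, then $h_{\pp,\theta,\pi}=c_\pp$.
In particular, every concept in $\cC_\lambda$ is computed by a circuit of size $\poly(\lambda)$.
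\end{lemma}

\begin{proof}
Both functions are $0$ on invalid examples.
For a valid example, the statement in Definition \ref{def:valid} is true by perfect soundness.
Since $z$ is binding, $x$ commits to a unique bit $b$, and $C$ is equivalent to $B_0$ if $b=1$ and to $B_N$ if $b=0$.
So $C(\theta,\pi)=b$.
A token exists by Theorem \ref{thm:tagged} Part {\it i}, because $y\in\im(G)$.
\end{proof}

\section{Learning with Approximate Privacy}\label{sec:upper}

By Lemma \ref{lem:token}, it is enough for a learner to find the public parameters and one token.
It can make a token as soon as it has seen two signed identities.
If nearly all positive examples share one identity, it can release that identity and use the hypothesis $g$ instead.
Two private histograms decide between these cases.

We may assume that $1/\eps$ and $1/\beta$ are integers, by decreasing $\eps$ and $\beta$ by at most a factor of $2$.
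Let $\eta=\min\{\beta/4,\,1/N\}$.
Let $A=O((d+\log(1/\beta))/\eps)$ be an integer that bounds the error of ${\tt Hist}_{\eps/2,\eta}$ in Theorem \ref{thm:hist} for universes of size at most $2^d+1$.
The sample size is
\[
n=\left\lceil\frac8\alpha\left(A+\ln\frac{2(M+2)}{\beta}\right)\right\rceil=O\left(\frac{d+\log(1/\beta)}{\alpha\eps}\right).
\]

\begin{figure}[H]
\rule{\textwidth}{.5pt}
\begin{algorithm}\label{alg:learn}
${\tt TokenLearner}(S)$ for $S\in(\zo^d\times\zo)^n$
\begin{enumerate}[leftmargin=.3in]
\item Map each row with label $1$ to its first field and every other row to $\bot$.
Run ${\tt Hist}_{\eps/2,\eta}$ on the result, and let $\pp\ne\bot$ have the largest noisy count.
If this count is at most $A$, or if the key in $\pp$ is not well formed, return the all-zero hypothesis.
\item Call a row {\em usable} if it has label $1$ and is valid for $\pp$.
Map each usable row to its identity and every other row to $\bot$.
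Run ${\tt Hist}_{\eps/2,\eta}$ to get counts $\tm$, and let $x_0\ne\bot$ maximize $\tm_{x_0}$.
\item If $n-\tm_\bot-\tm_{x_0}\le 2A$, then return $g_{\pp,x_0}$ if $\tm_{x_0}>A$, and the all-zero hypothesis if not.
\item Look for two usable rows with different identities, and form a witness $w$ for $R_{V,y}$ from their identities and signatures.
If there are no such rows, return the all-zero hypothesis.
\item Draw $\theta\in[N]$ uniformly, let $\pi={\tt Prove}(\ck,\theta,R_{V,y},w)$, and return $h_{\pp,\theta,\pi}$.
\end{enumerate}
\end{algorithm}
\vspace{-.1in}
\rule{\textwidth}{.5pt}
\end{figure}

Ties are broken lexicographically, and the circuit returned for a hypothesis depends only on the subscripts of that hypothesis.
Let ${\tt SlowLearner}$ be the same algorithm with a different step 4: it tries all $s\in\zo^\lambda$, forms $w$ from the first one with $G(s)=y$, and returns the all-zero hypothesis if there is none.

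\begin{theorem}\label{thm:learner}
For all $\alpha,\beta,\eps\in(0,1]$, these algorithms have the following properties:
\begin{enumerate}[label=\roman*.]
\item ${\tt TokenLearner}$ is $(\eps,12\cdot2^{-\lambda})$-differentially private, and ${\tt SlowLearner}$ is $(\eps,0)$-differentially private.
\item Both are $(\alpha,\beta)$-learners for $\cC_\lambda$.
\item ${\tt TokenLearner}$ runs in time $\poly(d,1/\alpha,1/\eps,\log(1/\beta))$, and ${\tt SlowLearner}$ takes at most $2^\lambda$ times such a polynomial.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro upper} follows by running ${\tt TokenLearner}$ when $\delta\ge12\cdot2^{-\lambda}$, and ${\tt SlowLearner}$ otherwise, in which case $2^\lambda<12/\delta$.

Call a histogram {\em accurate} if all of its counts are within $A$ of the true ones, and let $m$ denote the true counts in step 2.
If the second histogram is accurate and the algorithm reaches step 4, then
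\begin{equation}\label{eq:two}
n-m_\bot-\max_{x\ne\bot}m_x\ \ge\ n-\tm_\bot-\tm_{x_0}-2A\ >\ 0 .
\end{equation}
So in this case there are two usable rows with different identities.

\begin{proof}[Proof of {\it i}]
Changing one row of $S$ changes at most one row of the input to the first histogram and, for each fixed $\pp$, at most one row of the input to the second.
The two histograms together are therefore $(\eps,0)$-differentially private.
The output of ${\tt SlowLearner}$ is a post-processing of them.

Let $L^*$ be the inefficient variant whose step 4 takes $w$ to be the lexicographically first input accepted by $R_{V,y}$, and returns the all-zero hypothesis if there is none.
It is $(\eps,0)$-differentially private for the same reason.
Fix any $S$, and run ${\tt TokenLearner}$ and $L^*$ with the same histograms and the same $\theta$.
If they stop before step 4, their outputs agree.
If they reach step 4 and the second histogram is accurate, then both find a witness, by \eqref{eq:two}.
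Their key is well formed, so by Theorem \ref{thm:tagged} Part {\it ii} their proofs have the same distribution unless $\theta$ is one of two exceptional tags.
Hence the outputs are within statistical distance $\eta+2/N\le3/N$.
For $S,S'$ that differ in one row and any set $T$,
\begin{align*}
\Pr[{\tt TokenLearner}(S)\in T]&\le e^\eps\Pr[L^*(S')\in T]+3/N\\
&\le e^\eps\Pr[{\tt TokenLearner}(S')\in T]+(1+e^\eps)\cdot3/N .
\end{align*}
The last term is at most $12/N$ because $\eps\le1$.
\end{proof}

\begin{proof}[Proof of {\it ii}]
Let the target be $c=c_{\pp^*}$.
Except with probability $2\eta\le\beta/2$, every histogram that is computed is accurate, and we assume so.
We show that the output errs on at most $4A$ rows.

Every positive row has first field $\pp^*$.
If the largest noisy count in step 1 is at most $A$, then there are at most $2A$ positive rows.
Otherwise $\pp$ occurs in a positive row, so $\pp=\pp^*$, its key is well formed, and the usable rows are exactly the $n-m_\bot$ positive rows.

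Suppose the algorithm stops in step 3.
If $\tm_{x_0}\le A$, there are at most $n-\tm_\bot+A\le4A$ positive rows.
If $\tm_{x_0}>A$, then $x_0$ occurs in a positive row and so commits to $1$.
Thus $g_{\pp,x_0}$ makes no error on negative rows, and it errs on $n-m_\bot-m_{x_0}\le4A$ positive rows.

Suppose the algorithm reaches step 4.
Then ${\tt TokenLearner}$ finds a witness by \eqref{eq:two}, and ${\tt SlowLearner}$ finds one because $y\in\im(G)$.
By Theorem \ref{thm:tagged} Part {\it i} and Lemma \ref{lem:token}, the output equals $c$.

In all cases the output errs on at most $4A\le\alpha n/2$ rows, and it computes one of the at most $M+2$ functions $0$, $c$ and $g_{\pp^*,x}$.
By a Chernoff bound, a fixed function with error greater than $\alpha$ errs on at most $\alpha n/2$ rows with probability at most $e^{-\alpha n/8}$.
The claim follows since $(M+2)e^{-\alpha n/8}\le\beta/2$.
\end{proof}

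\begin{proof}[Proof of {\it iii}]
The histograms take polynomial time by Theorem \ref{thm:hist}. So does every other step, apart from the search over $s$ in ${\tt SlowLearner}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove that the $\delta$ achieved by ${\tt TokenLearner}$ is essentially the smallest possible in polynomial time.

\begin{theorem}\label{thm:lower}
Suppose Assumption \ref{ass:main} holds.
Let $L=\{L_\lambda\}$ be a family of randomized circuits of size $\poly(\lambda)$ that map samples of size $n=n(\lambda)$ to hypotheses.
Suppose $L_\lambda$ is $(\eps,\delta)$-differentially private, where $\eps=\eps(\lambda)\le\lambda$ and $\delta=\delta(\lambda)\ge0$.
Then for all large $\lambda$ there are $c\in\cC_\lambda$ and a distribution $\cD$ such that, for a sample $S$ drawn from $\cD$ and labeled by $c$,
\[
\E\big[\err_{c,\cD}(L_\lambda(S))\big]\ \ge\ \frac12-n\cdot2^\lambda\cdot\delta-\negl(\lambda).
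\]
\end{theorem}

An $(\alpha,\beta)$-learner has expected error at most $\alpha+\beta$.
So for $\delta=0$ the theorem rules out efficient learning with any constants $\alpha+\beta<1/2$.
It also applies to the usual notions that lie between pure and approximate privacy.

\begin{corollary}\label{cor:renyi}
Suppose Assumption \ref{ass:main} holds.
Then $\cC_\lambda$ has no polynomial-size $(1/5,1/5)$-learner whose outputs on samples differing in one row always have order-$2$ R\'enyi divergence at most $\lambda/10$.
In particular, it has no such learner with $\rho$-zero-concentrated differential privacy \cite{BS16} for $\rho\le\lambda/20$.
\end{corollary}

\begin{proof}
A bound of $r$ on the order-$2$ divergence implies $(r+\ln(1/\delta),\delta)$-differential privacy for every $\delta\in(0,1)$ \cite{Mir17}.
Take $\delta=2^{-1.2\lambda}$. Then $r+\ln(1/\delta)\le\lambda$ and $n2^\lambda\delta=\negl(\lambda)$, so Theorem \ref{thm:lower} applies.
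By definition, $\rho$-zero-concentrated privacy bounds the order-$2$ divergence by $2\rho$.
\end{proof}

For the rest of the section we fix $L$ as in Theorem \ref{thm:lower} and drop the subscript $\lambda$.

\subsection{The Hard Distribution}

Choose the public parameters at random as follows.
Let $\ck$ come from ${\tt Key}(0)$, let $(V,K)$ come from ${\tt Sig}$, let $y=G(s_0)$ for a uniform $s_0$, let $z$ be uniform, and generate $\crs$ honestly.
To draw an example with bit $b$, choose $x$ as in \eqref{eq:commit} with uniform $\nu$ and $s$.
Let $\sigma=F_K(x)$, let $C=\iO(B_0)$ if $b=1$ and $C=\iO(B_N)$ if $b=0$, and let $\phi$ be an honest proof.
Let $\cD$ be the distribution of this example for a uniform $b$.
If $z$ is binding, then $\pp$ is proper and $c_\pp$ gives the example the label $b$.

Let $h=L(S)$, where $S$ consists of $n$ independent examples, each paired with its bit.
Let $p_b$ be the probability that $h$ outputs $1$ on a fresh example with bit $b$, over all of the choices above.
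Then $h$ predicts the bit of a fresh example wrongly with probability $\frac12-\frac12(p_1-p_0)$.
We will bound $|p_1-p_0|$ by passing to the following experiment, in which the lock of the test example can be changed freely.

\begin{figure}[H]
\rule{\textwidth}{.5pt}
\begin{algorithm}\label{alg:exp}
${\tt Experiment}_y(t,W)$ for $y\in\zo^{3\lambda}$, $t\in\{0,\ldots,N\}$ and a test lock $W$, which may depend on the keys and on the test identity
\begin{enumerate}[leftmargin=.3in]
\item Draw $(\ck,\xk)$ from ${\tt Key}(t)$, $(V,K)$ from ${\tt Sig}$, a uniform $z$, and a simulated $\crs$ with its trapdoor.
Let $\pp=(\ck,V,y,z,\crs)$, and let $\omega$ denote everything drawn in this step.
\item For an identity $x$ and a circuit $B$, let $\mathsf{Ex}(x,B)$ be the random example
\[
(\pp,\ x,\ F_K(x),\ \iO(B),\ \phi),\qquad\text{where $\phi$ is a simulated proof.}
\]
\item Let $S$ consist of $n$ independent rows. Each has a uniform identity $x_i$, and it is equally likely to be $(\mathsf{Ex}(x_i,B_0),1)$ or $(\mathsf{Ex}(x_i,B_N),0)$.
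\item Let $h=L(S)$, draw a uniform test identity $x$, and output $h(\mathsf{Ex}(x,W))$.
\end{enumerate}
\end{algorithm}
\vspace{-.1in}
\rule{\textwidth}{.5pt}
\end{figure}

Let $P_y(t,\tau)$ be the probability that ${\tt Experiment}_y(t,B_\tau)$ outputs $1$.

\begin{lemma}\label{lem:ideal}
There is a $y\notin\im(G)$ such that $|p_1-p_0|\le|P_y(0,0)-P_y(0,N)|+\negl(\lambda)$.
\end{lemma}

\begin{proof}
The experiment that defines $p_b$ has polynomial size.
We make three changes to it, each of which alters $p_b$ by $\negl(\lambda)$.
First we simulate $\crs$ and the $n+1$ proofs, all of which are for true statements.
After this, the seed $s$ of each identity is used only through $G(s)$.
So, second, we can replace these $n+1$ values by uniform strings, which makes the identities uniform and independent of the bits.
Third, $s_0$ is used only through $y$, so we can replace $y$ by a uniform string.

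The resulting probabilities are $\E_y[P_y(0,0)]$ for $b=1$ and $\E_y[P_y(0,N)]$ for $b=0$.
A uniform $y$ lies in $\im(G)$ with probability at most $2^{-2\lambda}$, and the lemma follows by averaging.
\end{proof}

We fix this $y$, give it to all later reductions as advice, and write $P=P_y$.
From now on, every input accepted by $R_{V,y}$ contains two different identities with signatures that $V$ accepts.
The heart of the proof is that the hypothesis barely notices when the lock starts rejecting the extractable tag.

\begin{lemma}\label{lem:tag}
For every $\tau\in[N]$, we have $|P(\tau,\tau-1)-P(\tau,\tau)|\le O(M\sqrt\mu)+2n\delta$.
\end{lemma}

The next subsection proves this lemma. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
With a test lock of the form $B_{\tau'}$, the experiment does not use $\xk$.
So Theorem \ref{thm:tagged} Part {\it iv} gives $|P(0,\tau')-P(\tau,\tau')|=O(\mu)$ for all $\tau$ and $\tau'$.
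Therefore
\begin{align*}
|P(0,0)-P(0,N)|&\le\sum_{\tau=1}^N|P(0,\tau-1)-P(0,\tau)|\\
&\le\sum_{\tau=1}^N\Big(|P(\tau,\tau-1)-P(\tau,\tau)|+O(\mu)\Big)\\
&\le O(NM\sqrt\mu)+2nN\delta .
\end{align*}
We have $NM\sqrt\mu=2^{-\lambda}$.
By Lemma \ref{lem:ideal}, $h$ predicts the bit wrongly with probability at least $\frac12-nN\delta-\negl(\lambda)$.
Conditioning on $z$ being binding changes this probability by at most $2^{-\lambda}$.
By averaging, the bound holds for some fixed proper $\pp$ and some fixed $K$, and these define $c=c_\pp$ and $\cD$.
\end{proof}

\subsection{Rejecting One Tag}\label{ssec:tag}

Fix $\tau\in[N]$ and consider the experiment with $t=\tau$.
Tokens with tag $\tau$ are now extractable, which lets us reject them one identity at a time.
For an identity $x$ and $u\in\{0,\ldots,M\}$, define the following lock.

\begin{figure}[H]
\rule{\textwidth}{.5pt}
\begin{algorithm}\label{alg:lock}
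$W^x_u(\theta,\pi)$, with $\ck$, $\xk$, $V$, $y$ and $\tau$ built in
\begin{enumerate}[leftmargin=.3in]
\item If $(\theta,\pi)$ is not a token, or if $\theta<\tau$, reject. If $\theta>\tau$, accept.
\item Run ${\tt Extract}(\xk,R_{V,y},\pi)$, and let $x'$ and $x''$ be the identities in its output.
\item Let $v=x'$ if $x'\ne x$, and $v=x''$ otherwise. Accept if and only if $v>u$.
\end{enumerate}
\end{algorithm}
\vspace{-.1in}
\rule{\textwidth}{.5pt}
\end{figure}

\begin{lemma}\label{lem:equiv}
For every output $(\ck,\xk)$ of ${\tt Key}(\tau)$, every circuit $V$ and every identity $x$:
\begin{enumerate}[label=\roman*.]
\item $W^x_0$ is equivalent to $B_{\tau-1}$, and $W^x_M$ is equivalent to $B_\tau$.
\item For $u\in[M]$, the locks $W^x_{u-1}$ and $W^x_u$ are equivalent if $x=u$, or if $V(u,\sigma)=0$ for all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part {\it i} holds because $1\le v\le M$.
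For Part {\it ii}, the two locks can differ only on a token with tag $\tau$ for which $v=u$.
By Theorem \ref{thm:tagged} Part {\it iii} and the fact that $y\notin\im(G)$, the extracted identities are different, and each has a signature that $V$ accepts.
So $v\ne x$ and $V(v,\sigma)=1$ for some $\sigma$.
Under either hypothesis this gives $v\ne u$.
\end{proof}

Let $Q_u$ be the probability that the experiment outputs $1$ when the test identity $x$ is given the lock $W^x_u$.

\begin{lemma}\label{lem:identity}
For every $u\in[M]$, we have $|Q_{u-1}-Q_u|\le O(\sqrt\mu)+2n\delta/M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tag}]
By Lemma \ref{lem:equiv} Part {\it i} and the security of $\iO$, the probabilities $Q_0$ and $Q_M$ are within $O(\mu)$ of $P(\tau,\tau-1)$ and $P(\tau,\tau)$ respectively.
Now sum Lemma \ref{lem:identity} over $u\in[M]$.
\end{proof}

It remains to prove Lemma \ref{lem:identity}, which is the only place where we use the privacy of $L$.
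The learner may have seen a signature on $u$, so the two locks need not look alike to it.
But the public parameters are the same for both locks, and this allows us to remove that signature by changing only the rows with identity $u$.

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Given $\omega$ and a hypothesis $h$, define a random variable $Z\in\{-1,0,1\}$ as follows.
Draw a uniform identity $x$.
If $x=u$, let $Z=0$.
Otherwise draw $X=\mathsf{Ex}(x,W^x_{u-1})$ and $X'=\mathsf{Ex}(x,W^x_u)$ with independent coins, and let $Z=h(X)-h(X')$.
Let $\Delta_\omega(h)\in[-1,1]$ be the expectation of $Z$ for the given $\omega$ and $h$.
When the test identity is $u$, the two locks are equivalent by Lemma \ref{lem:equiv} Part {\it ii}.
So the security of $\iO$ gives
\begin{equation}\label{eq:step1}
|Q_{u-1}-Q_u|\le\E\,|\Delta_\omega(L(S))|+O(\mu).
\end{equation}

Let $J$ be the number of rows of $S$ with identity $u$, and let $S^-$ be the sample in which these rows are replaced by the all-zero row.
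The variable $J$ is binomial with parameters $n$ and $1/M$.
Since $\eps\le\lambda$, $M=2^{4\lambda}$ and $n=\poly(\lambda)$, for large $\lambda$ we have
\[
\E[e^{2\eps J}]\le\exp(ne^{2\eps}/M)\le2,\qquad
\E[Je^{\eps(J-1)}]=\frac nM\left(1+\frac{e^\eps-1}{M}\right)^{n-1}\le\frac{2n}{M}.
\]
For each fixed $\omega$ and $S$, apply Lemma \ref{lem:group} to $S$, $S^-$ and $\varphi=|\Delta_\omega|$.
Taking expectations and applying the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step2}
\E\,|\Delta_\omega(L(S))|
\le\E\big[e^{\eps J}\,|\Delta_\omega(L(S^-))|\big]+\frac{2n\delta}{M}
\le\sqrt{2\cdot\E\big[\Delta_\omega(L(S^-))^2\big]}+\frac{2n\delta}{M}.
\end{equation}

Finally we bound the second moment.
Draw $\omega$ and $h=L(S^-)$, and then draw two copies $Z_1,Z_2$ of $Z$ that are independent given $\omega$ and $h$.
Then
\[
\E\big[\Delta_\omega(L(S^-))^2\big]=\E[Z_1Z_2].
\]
The product $Z_1Z_2$ lies in $\{-1,0,1\}$ and is sampled by a polynomial-size circuit.
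This circuit never needs $F_K(u)$, because identity $u$ appears neither in $S^-$ nor in the examples used for $Z_1$ and $Z_2$.
So it can be run from $(V,K\{u\})$, drawing everything else itself.
By Lemma \ref{lem:sig} Part {\it iii}, replacing ${\tt Sig}$ by ${\tt Sig}_u$ changes $\E[Z_1Z_2]$ by $O(\mu)$.

After this replacement, $V$ accepts no signature on $u$.
By Lemma \ref{lem:equiv} Part {\it ii}, the locks $W^x_{u-1}$ and $W^x_u$ are now equivalent for every $x$.
So by the security of $\iO$, we change $\E[Z_1Z_2]$ by a further $O(\mu)$ if we use $W^x_u$ for both of the examples $X,X'$ in $Z_1$.
These two examples are then identically distributed given $\omega$, $h$, $Z_2$ and their common identity, and so the expectation of $Z_1Z_2$ is $0$.
Hence the second moment in \eqref{eq:step2} is $O(\mu)$.
Combining this with \eqref{eq:step1} and \eqref{eq:step2} proves the lemma.
\end{proof}

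\appendix

\section{Removing the Signatures on One Identity}\label{sec:sig}

\begin{proof}[Proof of Lemma \ref{lem:sig}]
${\tt Sig}$ draws a key $K$ and lets $V$ be an obfuscation of the circuit that accepts $(x,\sigma)$ if and only if $G'(\sigma)=G'(F_K(x))$.
${\tt Sig}_u$ instead obfuscates the circuit that rejects when $x=u$, and otherwise performs the same test using $K\{u\}$.
All circuits in this proof are padded to the same size.
Parts {\it i} and {\it ii} follow from the correctness of $\iO$.

For Part {\it iii}, let $D_Y$ be the circuit that accepts $(u,\sigma)$ if and only if $G'(\sigma)=Y$, and handles all other identities using $K\{u\}$.
Starting from ${\tt Sig}$, we make four changes to the circuit being obfuscated.
Each changes the distribution of $(V,K\{u\})$ by $O(\mu)$ in the view of a polynomial-size circuit.
\begin{enumerate}
\item Use $D_Y$ with $Y=G'(F_K(u))$. This circuit is equivalent to the original one, so the security of $\iO$ applies.
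\item Use $Y=G'(r)$ for a uniform $r\in\zo^\kappa$. Here we use the pseudorandomness of $F_K(u)$ given $K\{u\}$.
\item Use a uniform $Y\in\zo^{2\kappa}$. Here we use the security of $G'$.
\item Use the circuit of ${\tt Sig}_u$. It is equivalent to $D_Y$ unless $Y\in\im(G')$, which has probability at most $2^{-\kappa}\le\mu$, so the security of $\iO$ applies again.\qedhere
\end{enumerate}
\end{proof}

\end{document}
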